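\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\br}[1]{\left\langle #1\right\rangle}


\begin{document}

\title{A short construction of the global solution of the focusing Davey-Stewartson II system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg proved that, for analytic and exponentially decaying initial data, the small-amplitude solution of the focusing Davey-Stewartson II system continues meromorphically to large amplitudes, and that the continuation is smooth outside a set whose time slices are compact real analytic varieties. We give a short proof of this theorem. The direct scattering problem is used only at $t=0$, and all operators act on bounded functions. As a by-product, the decay required of the data does not depend on the time interval.
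\end{abstract}

\section{Introduction}

Write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, $\dbar=\frac12(\partial_x+i\partial_y)$. We study the Cauchy problem for the focusing Davey-Stewartson II (DSII) system
\begin{equation}\label{ds}
q_t=2iq_{xy}-4q(\overline\varphi-\varphi),\qquad \partial\varphi=\dbar|q|^2,\qquad q(z,0)=q_0(z),
\end{equation}
where $z\in\C$ and $t\geq0$.

For data $aq_0$ with $0<a\ll1$, the $\dbar$-method gives a smooth global solution \cite{bc,fs,sung}, called classical. For large data, solutions may blow up \cite{oz}, and the $\dbar$-method is obstructed by exceptional points of the spectral parameter. A way around these points was found in \cite{lnv,lv1}: they are enclosed in a disk, and the $\dbar$-equation in the disk is replaced by a nonlocal jump condition on its boundary. This led to local solutions of (\ref{ds}) in \cite{lv2}. Lakshtanov and Vainberg \cite{lv} then obtained a global solution, possibly singular, by continuing the classical one analytically in $a$ up to $a=1$.

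The aim of this note is a simpler proof of the main theorem of \cite{lv}. The central point is to show that, for small $a$ and $t>0$, the equation with the disk reproduces the classical solution. In \cite{lv} this is done by solving the direct scattering problem for $q(\cdot,t)$. We go in the opposite direction: we take a solution of the equation with the disk and extend it into the disk by an explicit formula (Lemma \ref{fill}). No information on $q(\cdot,t)$ is needed. We do not know of a proof of the theorem other than the one in \cite{lv}.

Related work on solitons and blow-up for DSII includes \cite{ks,perry,tai}.

\section{The scattering transform and the main result}

\subsection{Scattering data and the classical solution}

The initial data are subject to the following condition from \cite{lv}.

\medskip\noindent
{\bf Condition $Q(R)$.} The function $q_0$ extends analytically in $(x,y)$, and
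\[
|q_0(x+\gamma_1,y+\gamma_2)|\leq Ce^{-R|z|},\qquad z\in\C,\quad \gamma\in\C^2,\quad|\gamma|\leq R.
\]

Such a $q_0$ belongs to the Schwartz class, by the Cauchy estimates. Linear combinations of Gaussians satisfy $Q(R)$ for every $R$.

Since $a$ will be complex, we write all equations in complex-linear form, as in \cite{bc,perry}. For a complex number or differential $c$, put $\br c={\rm diag}(c,\overline c)$. For a $2\times2$ matrix $Y$, let $Y_1,Y_2$ be its columns, $\Pi^oY$ its off-diagonal part, and $|Y|$ its operator norm. If $Y$ depends on $k=k_1+ik_2$, put
\[
\dd Y=(\partial_{\overline k}Y_1,\ \partial_kY_2).
\]
Area measure is denoted by $d\sigma$, and $e_k(z)=e_z(k)=e^{i(k_1x+k_2y)}$. Let
\[
E(k)={\rm diag}\big(e^{-ik(x-iy)/2+tk^2/2},\ e^{i\overline k(x+iy)/2+t\overline k^2/2}\big),
\]
and let $E_0(z,k)$ be this matrix at $t=0$. Put
\[
P=\begin{pmatrix}0&-\overline{q_0}\\ q_0&0\end{pmatrix},\qquad
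P_k=E_0^{-1}PE_0=\begin{pmatrix}0&-e_k\overline{q_0}\\ e_{-k}q_0&0\end{pmatrix}.
\]
The scattering solution of the Dirac equation ${\rm diag}(\partial,\dbar)\Psi=aP\Psi$ is $\Psi=E_0M$, where $M(\cdot,k)\in L^\infty(\C)$ solves
\begin{equation}\label{ls}
M=I+aL_kM,\qquad (L_kM)(z)=\frac1\pi\int_\C\br{\overline z-\overline\zeta}^{-1}P_k(\zeta)M(\zeta)\,d\sigma_\zeta .
\end{equation}
The operator $L_k$ is compact (Lemma \ref{osc}). A point $k$ is {\it exceptional} for the potential $aq_0$ if $I-aL_k$ has a nontrivial kernel. For non-exceptional $k$, the generalized scattering data are
\begin{equation}\label{g}
g(\lambda,k)=a\br{2\pi i}^{-1}\int_\C E_0(z,\lambda)^{-1}P(z)\Psi(z,k)\,d\sigma_z,\qquad |k-\lambda|<2R.
\end{equation}
The integrand equals $E_0(z,k-\lambda)P_kM$, and $|E_0(z,k-\lambda)|\leq e^{|k-\lambda||z|/2}$, so the integral converges. The first row of $g$ is holomorphic in $\lambda$, and the second is antiholomorphic. The variables $z,t$ enter through
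\[
\Gamma(\lambda,k)=E(\lambda)g(\lambda,k)E(k)^{-1},\qquad \rho(k)=\Pi^o\Gamma(k,k).
\]
Explicitly,
\begin{equation}\label{rho}
\rho_{21}(k)=e_z(k)e^{-2itk_1k_2}g_{21}(k,k),\qquad \rho_{12}(k)=e_{-z}(k)e^{2itk_1k_2}g_{12}(k,k).
\end{equation}

We recall the small data theory \cite{bc,fs,sung}, which defines the classical solution. There is $a_0>0$ such that, for $0<a<a_0$, the potential $aq_0$ has no exceptional points and the equation
\begin{equation}\label{cl}
W(k)+\frac1\pi\int_\C W(\varsigma)\rho(\varsigma)\br{\varsigma-k}^{-1}d\sigma_\varsigma=I
\end{equation}
has exactly one bounded solution for all $z\in\C$, $t\geq0$. With $m=\lim_{k\to\infty}(W(k)-I)\br k$, the functions
\begin{equation}\label{qphi}
q=-\frac i2\,m_{21},\qquad \varphi=\frac i2\,\dbar m_{11}
\end{equation}
form a smooth solution of (\ref{ds}) with data $aq_0$. This is the {\it classical solution}.

\subsection{The equation with a disk, main theorem}

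Let $D$ be an open disk of radius $A<R$ containing the exceptional points of all the potentials $aq_0$, $0\leq a\leq1$, and let $k_0\in\partial D$. Denote by $X$ the Banach space of matrix functions $V\in L^\infty(\C)$ such that $\dd V=0$ in $D$. For $V\in X$, put
\begin{equation}\label{B}
(BV)(k)=\int_{k_0}^kV(\lambda)\br{d\lambda}\Gamma(\lambda,k),\qquad k\in\partial D.
\end{equation}
The integrand is the sum of a holomorphic and an antiholomorphic $1$-form in $\lambda\in D$, with bounded coefficients. Hence it has a primitive that is Lipschitz in $\overline D$, and (\ref{B}) is the increment of this primitive. It can be computed along the chord $[k_0,k]$. Define $T=T_{z,t}=\K+\CC B$, where
\[
\K V(k)=\frac1\pi\int_{\C\setminus D}V(\varsigma)\rho(\varsigma)\br{\varsigma-k}^{-1}d\sigma_\varsigma,\qquad
\CC F(k)=\int_{\partial D}F(\varsigma)\br{\frac{d\varsigma}{2\pi i(\varsigma-k)}}.
\]
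If $V\in X$ solves
\begin{equation}\label{eq}
(I+T)V=I,
\end{equation}
we set
\begin{equation}\label{m}
m=\lim_{k\to\infty}(V(k)-I)\br k=\frac1\pi\int_{\C\setminus D}V\rho\,d\sigma+\int_{\partial D}(BV)(\varsigma)\br{\frac{d\varsigma}{2\pi i}}.
\end{equation}

\begin{theorem}\label{main}
Let an open disk $D$ of radius $A$ contain the exceptional points of the potentials $aq_0$, $0\leq a\leq1$, and let Condition $Q(R)$ hold with $R>A$. Then

1) there is a complex neighborhood $U$ of $[0,1]$ such that, for all $z\in\C$ and $t\geq0$, the classical solution continues meromorphically to $a\in U$. For each $k_0\in\partial D$, equation (\ref{eq}) is uniquely solvable for $a$ outside a discrete subset of $U$, and the continuation is given by (\ref{qphi}), (\ref{m}). In particular, these formulas give the same functions for all choices of $D$ and $k_0$;

2) there is a closed set $S\subset\C\times[0,\infty)$ outside of which the continuation is regular at $a=1$, and its value at $a=1$ is an infinitely smooth solution of (\ref{ds}). The set $S$ is bounded in each strip $0\leq t\leq\tau$, and each slice $S_t=\{z:(z,t)\in S\}$ is a compact real analytic variety of dimension at most one.
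\end{theorem}

This contains \cite[Theorem 2.3]{lv}, where $R>(1+2\tau)A$ is assumed and the conclusion is obtained for $t\leq\tau$. The variety $S_t$ is called one-dimensional there; as here, it is allowed to be empty or to have isolated points.

\medskip\noindent
{\bf Remark (notation of \cite{lv}).} For real $a$, the functions $\psi,v,h_0$ of \cite{lv} are related to ours by
\[
\Psi=\begin{pmatrix}\overline{\psi_{11}}&-\overline{\psi_{12}}\\ \psi_{12}&\psi_{11}\end{pmatrix},\qquad
V=\begin{pmatrix}v_{11}&-\overline{v_{12}}\\ v_{12}&\overline{v_{11}}\end{pmatrix},\qquad
\begin{array}{l}g_{22}=\overline{g_{11}}=2\pi i(h_0)_{11},\\ g_{21}=-\overline{g_{12}}=2\pi i(h_0)_{12}.\end{array}
\]
The integral (\ref{B}) is written there with a logarithmic kernel. The two forms agree because, for bounded antiholomorphic $f$ in $D$,
\[
\int_{\partial D}f(\lambda)\,{\rm Ln}\frac{\overline\lambda-\overline\varsigma}{\overline\lambda-\overline{k_0}}\,d\overline\lambda=2\pi i\int_{k_0}^\varsigma f(\lambda)\,d\overline\lambda
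\]
(express the logarithm as an integral over the chord and use the Cauchy formula). The spaces in \cite{lv} are based on $L^s$, $s>2$. This changes neither the solutions nor the exceptional points: for a bounded solution the integral terms are $O(1/|k|)$, respectively $O(1/|z|)$, and $L^s$ solutions are bounded by the H\"older inequality.

Thus (\ref{eq}) is equation (16) of \cite{lv}, and (\ref{qphi}), (\ref{m}) form its formula (17), once the following misprints are corrected. The area integrals there lack the factor $2\pi i$. The contour term in (17) must have the same signs as in $T$, as it does in \cite[Lemma 3.3]{lv2}. The sign of $\varphi$ must be as in (\ref{qphi}). Indeed, the Dirac equation for $WE$ gives $\partial W_{11}=-\overline qW_{21}$ and $(\dbar-ik/2)W_{21}=qW_{11}$, whence $m_{21}=2iq$ and $\partial m_{11}=-2i|q|^2$.

\medskip
Let us say what is borrowed and what is omitted. The operator $T$ comes from \cite{lnv,lv1,lv2}. The complex shift in Lemma \ref{decay}, and the use of $T^2$ with a point $k_0$ depending on $\arg z$ in Lemma \ref{large}, are ideas of \cite{lv}. The extension formula in Lemma \ref{fill} is of the type used by Vekua \cite{vekua} to represent solutions of elliptic equations by holomorphic functions. That $z$ and $t$ act on the data by conjugation with $E$ is the principle of the dressing method \cite{zm}.

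Lemma \ref{fill} replaces four ingredients of \cite{lv}: the continuation of the scattering solutions in four complex variables, the exponential decay of $q(\cdot,t)$, the identification of the generalized scattering data of $q(\cdot,t)$, and the jump relation of \cite{lv1}. We also do not need the local existence theorem of \cite{lv2} or the Hilbert space setting of \cite{lv}. No result of \cite{lnv,lv1,lv2,lv} is used in the proofs below.

\section{Exponential decay of the scattering data}

Let $L^\infty_3$ be the space with the norm $\|f\|_*=\|(1+|\zeta|)^3f(\zeta)\|_{L^\infty(\C)}$. For $f\in L^\infty_3$, put
\[
K_fu(w)=\frac1\pi\int_\C\frac{f(\zeta)u(\zeta)}{w-\zeta}\,d\sigma_\zeta,\qquad
\overline K_fu(w)=\frac1\pi\int_\C\frac{f(\zeta)u(\zeta)}{\overline w-\overline\zeta}\,d\sigma_\zeta .
\]
The following standard lemma serves both for $k\to\infty$ and for $z\to\infty$.

\begin{lemma}\label{osc}
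The operator $K_f$ is compact in $L^\infty(\C)$, and
\[
|K_fu(w)|\leq C\|f\|_*\|u\|_\infty(1+|w|)^{-1}.
\]
Moreover, $\|K_{e_\xi f}\overline K_{e_{-\xi}h}\|\to0$ as $\xi\to\infty$, uniformly for $f,h$ in a compact subset of $L^\infty_3$. The same holds with $K$ and $\overline K$ interchanged.
\end{lemma}

\noindent{\bf Proof.} The map $w\mapsto f/(w-\cdot)$ is continuous from $\C$ to $L^1(\C)$, and its $L^1$ norm is at most $C\|f\|_*(1+|w|)^{-1}$. This gives the estimate and, by the Arzel\`a-Ascoli theorem, the compactness. It also shows that the range of the map is precompact in $L^1$. Next,
\[
K_{e_\xi f}\overline K_{e_{-\xi}h}u(w)=\frac1\pi\int_\C e_\xi\,\Phi\,d\sigma,\qquad \Phi=\frac{f}{w-\cdot}\ \overline K_h(e_{-\xi}u).
\]
As $w,\xi,f,h$ and $u$ with $\|u\|_\infty\leq1$ vary, the first factor of $\Phi$ stays in a precompact subset of $L^1$, and the second in a precompact subset of $L^\infty$. Hence $\Phi$ stays in a precompact subset of $L^1$, and the Riemann-Lebesgue lemma holds uniformly on such sets.
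\qed

\medskip
The entries of $P_k$ are smooth $L^\infty_3$-valued functions of $k$. So the pairs $(a,k)$ with non-exceptional $k$ form an open set, on which $M$ is a smooth $L^\infty$-valued function, holomorphic in $a$. On this set, $g$ is smooth in $(a,\lambda,k)$ for $|k-\lambda|<2R$ and holomorphic in $a$, and (\ref{g}) may be differentiated under the integral sign.

\begin{lemma}\label{decay}
Let $\delta=R/2$, and let $U\subset\C$ be the $\varepsilon$-neighborhood of $[0,1]$ with small enough $\varepsilon$. Then, for $a\in U$, all exceptional points lie in $D$, and
\[
|\Pi^og(k,k)|\leq Ce^{-\delta|k|},\qquad k\in\C\setminus D,\quad a\in U.
\]
\end{lemma}

\noindent{\bf Proof.} Let $P^\gamma$ be the analytic continuation of $P(x+\gamma_1,y+\gamma_2)$ to complex $\gamma$, and let $L_k^\gamma$, $g^\gamma$ be defined by (\ref{ls}), (\ref{g}) with $P^\gamma$ in place of $P$. By Condition $Q(R)$, the entries of $P^\gamma$ are holomorphic $L^\infty_3$-valued functions of $\gamma$ for $|\gamma|<R$. For $|\gamma|\leq\delta$ they therefore range over a compact set. The operator $(L_k^\gamma)^2$ is diagonal, with entries of the form treated in Lemma \ref{osc}. Hence there is $N>0$ such that
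\[
\|(aL_k^\gamma)^2\|\leq1/2\quad\text{for}\quad |k|\geq N,\ \ |a|\leq2,\ \ |\gamma|\leq\delta.
\]
For these values, $I-aL^\gamma_k$ has a uniformly bounded inverse. So $g^\gamma(k,k)$ is uniformly bounded and holomorphic in $\gamma$.

For real $\gamma$, identified with $\gamma_1+i\gamma_2$, the scattering solution for $P^\gamma$ is $\Psi(z+\gamma,k)E_0(\gamma,k)^{-1}$. By (\ref{g}),
\[
g^\gamma_{21}(k,k)=e^{i(k_1\gamma_1+k_2\gamma_2)}g_{21}(k,k),\qquad
g^\gamma_{12}(k,k)=e^{-i(k_1\gamma_1+k_2\gamma_2)}g_{12}(k,k).
\]
By analyticity, these identities hold for complex $\gamma$ too. Taking $\gamma=\mp i\delta(k_1,k_2)/|k|$, we get the estimate for $|k|\geq N$.

Finally, $I-aL_k$ is invertible on the compact set where $a\in[0,1]$, $k\notin D$, $|k|\leq N$. For small $\varepsilon<1$ it remains invertible, with bounded inverse, when $[0,1]$ is replaced by $U$. This covers the remaining $k$.
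\qed

\section{Proof of the first statement of Theorem \ref{main}}

\subsection{Compactness and analyticity of $T$}

Put $\Omega=\{(x,y)\in\C^2:|\Im x|^2+|\Im y|^2<\delta^2\}$. The formulas for $E$, $\Gamma$, $\rho$ and $T$ make sense for $(x,y)\in\Omega$.

\begin{lemma}\label{comp}
The operator $T$ is compact in $X$. In the operator norm, it is infinitely smooth in $(a,x,y,t)\in U\times\Omega\times\R$ and holomorphic in $(a,x,y)$. The linear map of $V\in X$ given by the right-hand side of (\ref{m}) depends on the parameters in the same way.
\end{lemma}

\noindent{\bf Proof.} Let $\rho^o$ equal $\rho$ outside $D$ and zero in $D$. By (\ref{rho}) and Lemma \ref{decay}, the entries of $\rho^o$ are smooth $L_3^\infty$-valued functions of the parameters, holomorphic in $(a,x,y)$. Since
\begin{equation}\label{K}
\K V=-\big(K_{\rho^o_{21}}V_2,\ \overline K_{\rho^o_{12}}V_1\big),
\end{equation}
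Lemma \ref{osc} gives the assertions for $\K$ and for the first term of (\ref{m}).

The kernel $\Gamma$ is smooth on $\overline D\times\partial D$, because $|k-\lambda|\leq2A<2R$ there. It is also smooth in the parameters and holomorphic in $(a,x,y)$. Hence $F=BV$ is Lipschitz on $\partial D$. If a prime denotes the derivative with respect to the arc length of $\varsigma\in\partial D$, then almost everywhere
\begin{equation}\label{F}
\begin{split}
|F(\varsigma)|&\leq\|V\|\int_{[k_0,\varsigma]}|\Gamma(\lambda,\varsigma)|\,|d\lambda|,\\
|F'(\varsigma)|&\leq\|V\|\Big(|\Gamma(\varsigma,\varsigma)|+\int_{[k_0,\varsigma]}|\Gamma'(\lambda,\varsigma)|\,|d\lambda|\Big).
\end{split}
\end{equation}
The two terms in the second line come from the upper limit in (\ref{B}) and from the kernel. Thus $B:X\to{\rm Lip}(\partial D)$ is linear in $\Gamma$, with norm at most $C\|\Gamma\|_{C^1}$. So $B$, and the second term of (\ref{m}), depend on the parameters as claimed.

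The embedding of ${\rm Lip}(\partial D)$ in the H\"older space $C^{1/4}(\partial D)$ is compact. The Cauchy integral $\CC:C^{1/4}(\partial D)\to X$ is bounded: to estimate $\CC F(k)$, subtract from $F$ its value at a point of $\partial D$ nearest to $k$. Hence $\CC B$ is compact.
\qed

\subsection{Extension into the disk}

If $0<a<a_0$, there are no exceptional points, and formula (\ref{B}) defines $BV$ on all of $\overline D$. Let $\chi$ be the indicator function of $D$.

\begin{lemma}\label{fill}
Let $0<a<a_0$, $z\in\C$, $t\geq0$. If $V\in X$ solves (\ref{eq}), then $W=V+\chi BV$ solves (\ref{cl}).
\end{lemma}

\noindent{\bf Proof.} We start from the usual $\dbar$-equation
\begin{equation}\label{dbar}
\dd\Psi=\Psi\,\Pi^og(k,k),
\end{equation}
whose derivation we recall. Equation (\ref{ls}) says that $\Psi=E_0+aG*(P\Psi)$ with $G(z,k)=E_0(z,k)\br{\pi\overline z}^{-1}$, and
\[
d_kG(z-\zeta,k)=E_0(z,k)\br{dk}\br{2\pi i}^{-1}E_0(\zeta,k)^{-1}.
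\]
Hence $\dd\Psi$ satisfies the same equation as $\Psi$, with the free term $E_0\Pi^og(k,k)$ in place of $E_0$. Since $M-I=O(1/|z|)$, the function $E_0^{-1}\dd\Psi$ is bounded in $z$. Now (\ref{dbar}) follows from the unique solvability of (\ref{ls}).

The operator $\dd$ commutes with left multiplication by matrices independent of $k$, and with right multiplication by $E(k)^{-1}$. Therefore, by (\ref{g}), the function $g(\lambda,\cdot)$ also satisfies (\ref{dbar}), and
\begin{equation}\label{key}
\dd\,\Gamma(\lambda,k)=\Gamma(\lambda,k)\rho(k),\qquad \lambda,k\in\overline D,
\end{equation}
where $\dd$ acts in $k$.

The function $F=BV$ is Lipschitz in $\overline D$ and smooth in $D$. Apply $\dd$ to (\ref{B}). The upper limit contributes
\[
\big(V_2(k)\Gamma_{21}(k,k),\ V_1(k)\Gamma_{12}(k,k)\big)=V(k)\rho(k),
\]
and the kernel contributes $F\rho$, by (\ref{key}). Thus $\dd F=(V+F)\rho=W\rho$ in $D$. The Cauchy-Pompeiu formula for the first column of $F$, and its conjugate version for the second, give
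\[
\CC F(k)=\chi(k)F(k)+\frac1\pi\int_DW(\varsigma)\rho(\varsigma)\br{\varsigma-k}^{-1}d\sigma_\varsigma,\qquad k\notin\partial D.
\]
Substituting this in $V+\K V+\CC F=I$, we obtain (\ref{cl}).
\qed

\medskip
We can now prove the first statement. Fix $z\in\C$, $t\geq0$ and $k_0\in\partial D$. The operator $T$ is compact, holomorphic in $a\in U$, and zero at $a=0$. By the analytic Fredholm theorem \cite{st}, $(I+T)^{-1}$ exists outside a discrete subset of $U$ and is meromorphic in $U$. Its derivatives in $x,y,t$ are sums of products of $(I+T)^{-1}$ and derivatives of $T$. Hence the functions $q,\varphi$ defined by (\ref{qphi}), (\ref{m}) are meromorphic in $a\in U$, together with all their derivatives in $x,y,t$.

For small $a>0$, the operator $I+T$ is invertible at $(z,t)$ and at nearby points. By Lemma \ref{fill} and the uniqueness for (\ref{cl}), the solution $V$ coincides outside $D$ with the solution $W$ of (\ref{cl}). So $V$ and $W$ have the same limit $m$, and $(q,\varphi)$ is the classical solution near $(z,t)$. The independence of $D$ and $k_0$ follows from the uniqueness of meromorphic continuation.
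\qed

\section{Proof of the second statement of Theorem \ref{main}}

Let $S$ be the set of points $(z,t)$, $t\geq0$, such that $I+T_{z,t}$ with $a=1$ is non-invertible for {\it every} $k_0\in\partial D$. This set is closed.

\subsection{Reduction to large values of $z$}

Let $(z,t)\notin S$, and choose $k_0$ for which $I+T$ is invertible at $a=1$. By Lemma \ref{comp}, the continuation $(q,\varphi)$ is regular at $a=1$ and infinitely smooth near $(z,t)$. Write $f^*(a)=\overline{f(\overline a)}$. The expressions
\[
q_t-2iq_{xy}+4q(\varphi^*-\varphi),\qquad \partial\varphi-\dbar(qq^*),\qquad\text{and, if $t=0$,}\quad q-aq_0
\]
are meromorphic in $a\in U$ and vanish for small $a>0$. So they vanish at $a=1$, which gives (\ref{ds}).

From now on $a=1$. For fixed $t$ and $k_0$, the points $(x,y)\in\Omega$ where $I+T$ is non-invertible form a complex analytic subset of $\Omega$. Indeed, $I+T$ is Fredholm of index zero, so for a given point of $\Omega$ there is a finite rank operator $J$ such that $\Lambda=I+T+J$ is invertible near that point. There $I+T=(I-J\Lambda^{-1})\Lambda$ is non-invertible exactly at the zeros of the holomorphic function $\det\big((I-J\Lambda^{-1})|_{{\rm ran}\,J}\big)$.

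The intersection of any family of analytic subsets of a complex manifold is analytic \cite[\S5.7]{chirka}. Intersecting over $k_0\in\partial D$, we see that $S_t$ is the set of real points of an analytic subset of $\Omega$. So $S_t$ is a real analytic variety in $\R^2$. A real analytic variety in $\R^2$ is either the whole plane or has dimension at most one. It remains only to show that $S$ is bounded in each strip $0\leq t\leq\tau$.

\subsection{Invertibility of $I+T$ for large $z$}

\begin{lemma}\label{large}
Let $k_c$ be the center of $D$, and let $k_0=k_c-iAz/|z|$. Then, for each $\tau>0$,
\[
\max_{0\leq t\leq\tau}\|T_{z,t}^2\|\to0\quad\text{as}\quad z\to\infty,\ \ z\in\C.
\]
\end{lemma}

\noindent{\bf Proof.} By (\ref{rho}) and Lemma \ref{decay}, the functions $e_{-z}\rho^o_{21}$ and $e_z\rho^o_{12}$ do not depend on $z$ and range over a compact subset of $L^\infty_3$ when $0\leq t\leq\tau$. So (\ref{K}) and Lemma \ref{osc} give $\|\K\|\leq C$ and $\|\K^2\|\to0$, uniformly in $t$. Hence it suffices to show that $\|\CC B\|\to0$ uniformly in $t$. Below, $|z|\geq1$, and the constants depend on $\tau$ but not on $z$ or $t$.

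Let $\varsigma\in\partial D$, $\ell=|k_0-\varsigma|$, and $\lambda=\varsigma+s(k_0-\varsigma)$ with $0\leq s\leq1$. The choice of $k_0$ means that $-i\overline z=-|z|\,\overline{(k_0-k_c)}/A$. Also $\Re\big((k_0-\varsigma)\overline{(k_0-k_c)}\big)=\ell^2/2$. Therefore
\[
|E(\lambda)|\,|E(\varsigma)^{-1}|\leq Ce^{\Re(-i(\lambda-\varsigma)\overline z)/2}=Ce^{-s|z|\ell^2/(4A)}.
\]
It follows that $|\Gamma(\lambda,\varsigma)|\leq Ce^{-s|z|\ell^2/(4A)}$ and $|\Gamma'(\lambda,\varsigma)|\leq C|z|$ on the chord. For $F=BV$ with $\|V\|\leq1$, the estimates (\ref{F}) now give
\[
|F(\varsigma)|\leq C\ell\int_0^1e^{-s|z|\ell^2/(4A)}ds\leq C\min\Big(\ell,\frac{4A}{|z|\ell}\Big)\leq C|z|^{-1/2},\qquad |F'(\varsigma)|\leq C|z|.
\]
Consequently,
\[
\|\CC F\|\leq C\|F\|_{C^{1/4}}\leq C\big(\|F\|_\infty+\|F\|_\infty^{3/4}\|F'\|_\infty^{1/4}\big)\leq C|z|^{-1/8}.
\]
\qed

\medskip
If $\|T^2\|<1$, then $I+T$ is invertible. So Lemma \ref{large} shows that $S$ has no points with $0\leq t\leq\tau$ and $|z|$ large. This completes the proof of Theorem \ref{main}.
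\qed

\end{document}
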